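\documentclass[11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PH}{\mathcal P}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\begin{frontmatter}
\title{Minimal Moment Ratios of Phase-Type Distributions with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the moment ratios
\[
H_k(Y)=\frac{\E[Y^{k-1}]\,\E[Y^{k+1}]}{\E[Y^k]^2}
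\]
of the absorption time $Y$ of a continuous-time Markov chain with $s$
transient states. Weng, Yu and Zhu (arXiv:2610.37425) conjectured that
the Erlang law minimizes every $H_k$. This was known for $k=1,2$, where
it yields the optimal SSP coefficients of implicit Runge--Kutta methods
of orders two and three, and for chains without cycles. We disprove the
conjecture for every $k\ge6$ by an explicit family of chains, and we
prove it for $k=3,4,5$ and all sufficiently large $s$. For fixed
$k\ge6$ we also determine the size of the failure:
\[
\inf H_k=1+\frac1{s+k-1+\Theta\bigl(s^{(k-5)/(k-3)}\bigr)}
\qquad(s\to\infty).
\]
For $k\ge150$, nine states already give a counterexample.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}\label{sec:intro}
A phase-type distribution with $s$ phases is the law of the absorption
time of a continuous-time Markov chain with $s$ transient states. The
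number of phases limits how concentrated such a law can be. The basic
result, due to Aldous and Shepp~\cite{AS}, is that the variance is at
least $1/s$ times the squared mean. Equality holds for the Erlang law,
that is, for a sum of $s$ independent exponential variables with a
common rate.

Inequalities of this kind have recently become a tool in numerical
analysis. A strong stability preserving (SSP) Runge--Kutta method with
$s$ stages determines a phase-type law with $s$ phases, and the order
conditions prescribe its first moments. In this way Weng, Yu and
Zhu~\cite{WYZ} and Gottlieb, Grant, Horesh, L\'oczi, Shinnar and
Trager~\cite{GGH} proved that the optimal SSP coefficients at orders two
and three are $2s$ and $s-1+\sqrt{s^2-1}$. The two results rest on the
first two members of the sequence of inequalities
\begin{equation}\label{eq:conj}
H_k(Y):=\frac{\E[Y^{k-1}]\,\E[Y^{k+1}]}{\E[Y^k]^2}
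\ge\frac{s+k}{s+k-1},\qquad k=1,2,\ldots,
\end{equation}
whose right-hand sides are the values for the Erlang law.

Weng, Yu and Zhu~\cite[Section~4.1]{WYZ} conjectured that
\eqref{eq:conj} holds for every $k$ and every phase-type law with $s$
phases. The case $k=1$ is the Aldous--Shepp theorem. The case $k=2$ was
proved for acyclic chains by Osogami and Harchol-Balter~\cite{OH}, and
for all chains in \cite{WYZ,GGH}. The last two papers also prove
\eqref{eq:conj} for every $k$ when the chain is acyclic. The present
paper deals with the remaining case, in which $k\ge3$ and the chain may
return to a state that it has left.

Our approach resembles the one by which Ait-Haddou~\cite{AH2}, extending his
work on polynomials~\cite{AH1}, disproved two conjectures on absolutely
monotonic rational functions. There a rational function is treated as
the generating function of a probability law. Upper bounds come from
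integrating a well-chosen quadratic against a structural representation
of that law. Counterexamples come from redistributing the mass of a
negative-binomial law, and moving part of it to the origin, while
keeping the degree under control. The polynomial reweighting used
in~\cite{AH2} does not control the number of phases, and both the
representation and the redistribution are different here. We
obtain the first by erasing the loops of a trajectory, and the second by
closing an Erlang chain into a cycle.

The following heuristic explains the results. The ratio $H_{n+1}$
measures the spread of $Y$ after its law has been weighted by $Y^n$, and
this weight magnifies rare long trajectories. Suppose that a chain
usually leaves a cycle of $s$ states after $j$ steps, but occasionally
makes a full lap first. The weighted law may then be close to an Erlang
law with $s+j$ phases rather than $s$. The trajectories with no lap or
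with two laps cannot both be suppressed, and together they cost the
equivalent of about $s^2(j/s)^{n/2}$ phases. For large $s$ the gain can
be of larger order than the cost precisely when $n>4$.

\begin{definition}
For integers $k,s\ge1$, the \emph{optimal effective number of phases} is
\[
N_k(s)=\sup_Y\left(\frac1{H_k(Y)-1}-k+1\right),
\]
where $Y$ ranges over the phase-type laws with at most $s$ phases.
\end{definition}

Thus $\inf H_k=1+1/(N_k(s)+k-1)$. The Erlang law shows that
$N_k(s)\ge s$, and the conjecture asserts that $N_k(s)=s$.

\begin{theorem}\label{thm:main}
The numbers $N_k(s)$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_k(s)>s$ whenever $k\ge6$ and $s\ge16000$. Moreover,
$N_k(9)>9$ for every $k\ge150$.
\item There is an integer $s_0$ such that $N_k(s)=s$ for all $k\le5$ and
$s\ge s_0$.
\item For every $k\ge6$ there are constants $c_k,C_k>0$ such that, for
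all sufficiently large $s$,
\begin{equation}\label{eq:excess}
c_k\,s^{(k-5)/(k-3)}\le N_k(s)-s\le C_k\,s^{(k-5)/(k-3)}.
\end{equation}
\item $\sup_kN_k(s)\ge(1-o(1))\,s^2/\log s$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By parts (i) and (ii), the $k$th inequality in \eqref{eq:conj} holds for
all large $s$ if and only if $k\le5$. By part (iv), the conjecture
cannot be repaired by replacing $s$ with a fixed multiple of $s$. We do
not compute $s_0$, and we do not decide the finitely many cases
$3\le k\le5$, $s<s_0$.
\end{remark}

\medskip
\noindent\textbf{Notation.}
We put $n=k-1$ throughout, and write $(x)_n=x(x+1)\cdots(x+n-1)$ and
$f_\pm=\max(\pm f,0)$. The letters $c,C$ denote positive constants that
depend only on $n$. For a nonnegative random variable $Y$ with finite
moments, not almost surely zero, we set
\[
\mu_m=\E[Y^m],\qquad a=\mu_1,\qquad \sigma^2=\Var[Y].
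\]
We denote by $Y^{(n)}$ a variable with law
$y^n\,\Prob(Y\in dy)/\mu_n$, and define
\[
\nu_n(Y)=\frac{\E[Y^{(n)}]^2}{\Var[Y^{(n)}]}-n
=\frac1{H_{n+1}(Y)-1}-n .
\]
Hence $N_k(s)=\sup_Y\nu_n(Y)$.

\section{Positive generating functions and quadratic tests}\label{sec:pgf}
We first restate a bound on $\nu_n$ as a condition that is linear in the
law of $Y$.

\begin{lemma}\label{lem:test}
Let $n\ge0$ and $N>0$. Then $\nu_n(Y)\le N$ if and only if
\begin{equation}\label{eq:test}
\E\bigl[Y^n\bigl((Y-z)^2-2xY+(N+n)x^2\bigr)\bigr]\ge0
\qquad\text{for all real }x,z.
\end{equation}
Condition \eqref{eq:test} also holds for $Y=0$, and it is preserved by
mixtures. A sum of at most $s$ independent exponential variables
satisfies it with $N=s$, for every $n$.
\end{lemma}
\begin{proof}
After division by $\mu_n$, the minimum of the left-hand side over $z$ is
\[
\Var[Y^{(n)}]-2x\,\E[Y^{(n)}]+(N+n)x^2.
\]
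This is nonnegative for all $x$ exactly when $\nu_n(Y)\le N$. The second
assertion is clear. For the third, let $Y=\sum_{i\le j}d_i\xi_i$ with
$j\le s$ and independent standard exponential variables $\xi_i$. The
multinomial expansion of $Y^n$ shows that $Y^{(n)}$ is a mixture of sums
of $j+n$ independent exponential variables. If such a sum has means
$h_1,\ldots,h_{j+n}$, the quadratic in \eqref{eq:test} with $N=s$ has
expectation at least $\sum_i(h_i-x)^2\ge0$.
\end{proof}

The last assertion is the acyclic case of \eqref{eq:conj}, known
from~\cite{WYZ,GGH}. Since $\nu_n$ is invariant under scaling, we may
multiply $Y$ by a constant so that $Y^{(n)}$ has equal mean and
variance. Their common value is then $K=\nu_n(Y)+n$, and for every real
$D$,
\begin{equation}\label{eq:scaled}
\E\bigl[Y^n\bigl((Y-K)^2-2Y+D\bigr)\bigr]=(D-K)\mu_n .
\end{equation}
We call this the \emph{standard scaling}.

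Let $\PH_s$ be the set of laws with generating function
\begin{equation}\label{eq:ph}
\E[e^{\lambda Y}]=w_0+w^T(G-\lambda I)^{-1}v ,\qquad \lambda\le0,
\end{equation}
where $w_0,w,v\ge0$ and $G$ is a nonsingular M-matrix of size at most
$s$. This means that the off-diagonal entries of $G$ are nonpositive and
$G^{-1}\ge0$. The class $\PH_0$ consists of the point mass at zero.
Every phase-type law with at most $s$ phases lies in $\PH_s$.
Conversely, delete the indices at which $h=G^{-1}v$ vanishes and
conjugate $G$ by $\operatorname{diag}(h)$. This shows that a member of
$\PH_s$ is such a law, possibly mixed with an atom at zero. The atom
does not affect $\nu_n$ for $n\ge1$, so $N_k(s)$ is also the supremum of
$\nu_n$ over the nonzero members of $\PH_s$.

\begin{definition}
A \emph{loop sum of length $j$} is a sum $Y=L_1+\cdots+L_j$ of
independent variables
\[
L_i=\alpha_i\xi_i+X_{i,1}+\cdots+X_{i,\mathcal N_i}.
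\]
Here $\alpha_i>0$, the variable $\xi_i$ is standard exponential, and
given $\xi_i$ the number $\mathcal N_i$ is Poisson with mean
$\kappa_i\xi_i$, where $\kappa_i\ge0$. The \emph{excursions} $X_{i,l}$
are independent copies of a phase-type variable $X_i$, and are
independent of $(\xi_i,\mathcal N_i)$.
\end{definition}

We write $\sum_e$ for a sum over all excursions $X_e$ that occur in $Y$.
With
\[
\psi_i(\lambda)=\alpha_i\lambda+\kappa_i\bigl(\E[e^{\lambda X_i}]-1\bigr),
\qquad d_i=\alpha_i+\kappa_i\E[X_i],
\]
conditioning on $\xi_i$ gives
\begin{equation}\label{eq:L}
\E[e^{\lambda L_i}]=\frac1{1-\psi_i(\lambda)},\qquad
\E[L_i]=d_i,\qquad \Var[L_i]=d_i^2+\kappa_i\E[X_i^2].
\end{equation}
We also set
\[
S=\sum_id_i\xi_i,\qquad W_i=Y+L_i',
\]
where $L_i'$ is a copy of $L_i$, and $Y,L_i',X_i$ are independent.

The next lemma is an algebraic form of the classical decomposition of a
trajectory into its loop erasure and the erased loops; see
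\cite[Chapter~9]{LL}. The initial state is also eliminated, in a
different way, in the treatment of $k=2$ in~\cite{WYZ}.

\begin{lemma}\label{lem:loop}
For $s\ge1$, every law in $\PH_s$ is a finite mixture of loop sums of
length at most $s$ whose excursions belong to $\PH_{s-1}$. Moreover,
every nonzero $Y\in\PH_s$ satisfies
\begin{equation}\label{eq:apriori}
\nu_n(Y)+n\le(n+1)s .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $s$. By linearity and symmetry it suffices to treat
the first component of $(G-\lambda I)^{-1}v$. Write
\[
G=\begin{pmatrix}g&-b^T\\-q&G'\end{pmatrix},\qquad
v=\begin{pmatrix}v_1\\v'\end{pmatrix},
\]
where $b,q\ge0$ and $G'$ is again a nonsingular M-matrix. The component
in question equals
\[
\frac{v_1+b^T(G'-\lambda I)^{-1}v'}{g-\lambda-b^T(G'-\lambda I)^{-1}q}.
\]
Put $\alpha=(G^{-1})_{11}>0$ and $\kappa=\alpha b^TG'^{-1}q$. The
denominator is
$\alpha^{-1}\bigl(1-\alpha\lambda-\kappa(\E[e^{\lambda X}]-1)\bigr)$,
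where $X\in\PH_{s-1}$ has generating function proportional to
$b^T(G'-\lambda I)^{-1}q$, or $X=0$ if $\kappa=0$. The numerator is a
nonnegative multiple of a generating function from $\PH_{s-1}$. By
\eqref{eq:L} and the induction hypothesis, \eqref{eq:ph} is therefore a
nonnegative combination of generating functions of the required loop
sums. Setting $\lambda=0$ shows that the coefficients sum to one.

By \eqref{eq:L}, a loop sum of length $j$ has
$\sigma^2\ge\sum_id_i^2\ge a^2/j$, that is, $\nu_0\le j$. For $n\ge1$,
the $n$th derivative of \eqref{eq:ph} is
$n!\,w^T(G-\lambda I)^{-n-1}v$. Expanding the matrix power shows that
$Y^{(n)}$ is a mixture of loop sums of length at most $(n+1)s$.
Lemma~\ref{lem:test} now gives
$\nu_n(Y)+n=\nu_0(Y^{(n)})\le(n+1)s$.
\end{proof}

We next record the effect of weighting a loop sum. Part (a) below is the
Mecke formula for Poisson processes \cite[Chapter~4]{LP}, and part (b)
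is a standard property of infinitely divisible laws on the
half-line~\cite{SH}.

\begin{lemma}\label{lem:palm}
Let $Y$ be a nonzero loop sum.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every measurable $g$ of polynomial growth,
\[
\E\Bigl[\sum_eg(X_e,Y-X_e)\Bigr]=\sum_i\kappa_i\,\E[g(X_i,W_i)].
\]
\item For every $m\ge1$, the law of $Y^{(m)}$ is that of $Y$ plus an
independent nonnegative variable. For $m=1$ we denote this variable
by~$T$.
\item Let $\Xi=Y^2-\sum_eX_e^2$, and let $T'$ be a further independent
copy of $T$. For every $g\ge0$,
\[
\E[\Xi\,g(Y)]\ge a^2\,\E[g(Y+T+T')].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Given $(\xi_i)$, the excursions form a Poisson process. The left-hand
side of (a) is thus $\sum_i\kappa_i\E[\xi_i\,g(X_i,Y)]$. The weight
$\xi_i$ turns $\xi_i$ into a sum of two independent standard exponential
variables, and hence turns $L_i$ into $L_i+L_i'$. This proves (a).

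Let $\Psi(\lambda)=\E[e^{\lambda Y}]$. Then $\Psi'=\Psi F$, where
$F=\sum_i\psi_i'/(1-\psi_i)$ is the generating function of a positive
measure of mass $a$ on $[0,\infty)$. Products and derivatives of such
generating functions again correspond to positive measures. Repeated
differentiation gives (b), with $F=a\,\E[e^{\lambda T}]$. Finally,
\[
\Psi''=\Psi F^2+\Psi\sum_i\Bigl(\frac{\psi_i'}{1-\psi_i}\Bigr)^2
+\Psi\sum_i\frac{\psi_i''}{1-\psi_i}.
\]
By (a), the last term is $\E[e^{\lambda Y}\sum_eX_e^2]$. Discarding the
positive measure that corresponds to the middle term proves (c).
\end{proof}

Write $Y=A+\sum_eX_e$ with $A=\sum_i\alpha_i\xi_i$, and expand $Y^m$. A
term of the expansion selects $A$ or an excursion at each of $m$
positions. It determines a partition $\pi$ of the positions, in which
two distinct positions share a block when they select the same
excursion. Let $Z_\pi$ be the sum of the terms with partition $\pi$. For
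fixed $n\ge2$ we put
\[
U=\sum_eX_e^n,\qquad Z=Z_{\{\{1\},\ldots,\{n\}\}},
\]
so that $0\le Z\le Y^n-U$.

\begin{lemma}\label{lem:moments}
For $n\ge2$, every loop sum satisfies $\E[Z]=\E[S^n]\ge a^n$ and
\begin{equation}\label{eq:mom1}
\E\Bigl[Y^{n+1}-\sum_eX_e^{n+1}\Bigr]\le Ca\mu_n,\qquad
\E[ZY]\le Ca^{n-1}\mu_2 .
\end{equation}
For $n=4$, set $U'=4\sum_eX_e^3(Y-X_e)$ and $Z'=Y^4-U-U'$. Then
$Z'\ge Z$ and
\begin{equation}\label{eq:mom2}
\E[Z'Y^2]\le C\mu_2\mu_4 .
\end{equation}
\end{lemma}
\begin{proof}
Put $b_{i,1}=d_i$ and $b_{i,l}=\kappa_i\E[X_i^l]$ for $l\ge2$. The
factorial moment measures of a Poisson process are the powers of its
intensity. Hence
\[
\E[Z_\pi\mid(\xi_i)]=\prod_{B\in\pi}\ \sum_ib_{i,|B|}\,\xi_i .
\]
This gives $\E[Z]=\E[S^n]$, which is at least $a^n$ by Jensen's
inequality. Since $\sum_ib_{i,l}\le\mu_l$ and
$\E[\xi_{i_1}\cdots\xi_{i_q}]\le q!$, it also gives
\[
\E[Z_\pi]\le m!\prod_{B\in\pi}\mu_{|B|}.
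\]
The sequence $\log\mu_l$ is convex and vanishes at $l=0$. The last
product therefore does not decrease when the list of block sizes is
replaced by a list that majorizes it.

The first expression in \eqref{eq:mom1} involves the partitions of $n+1$
positions with more than one block. Their block sizes are majorized by
$(n,1)$. The product $ZY$ involves partitions into singletons and at
most one pair, and $a^2\le\mu_2$. Finally, $Z'$ collects the partitions
of four positions with no block of size three or four. Thus $Z'Y^2$
involves partitions of six positions into blocks of size at most four,
and their sizes are majorized by $(4,2)$.
\end{proof}

\section{Cyclic counterexamples}\label{sec:counter}
\subsection{A geometric mixture of Erlang laws}
Place $s\ge2$ states on a directed cycle, each with a standard
exponential holding time, and start in state $1$. Fix $1\le j\le s$ and
$0<\kappa<1$. On leaving state $j$, the chain continues along the cycle
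with probability $\kappa$ and is absorbed otherwise. Cycles of this kind
are the feedback Erlang blocks of Mocanu and Commault~\cite{MC}. The
absorption time $Y$ has the generating function
\begin{equation}\label{eq:cycle}
\E[e^{\lambda Y}]
=\sum_{l=0}^\infty\frac{(1-\kappa)\kappa^l}{(1-\lambda)^{j+ls}}
=\frac{(1-\kappa)(1-\lambda)^{s-j}}{(1-\lambda)^s-\kappa}.
\end{equation}

\begin{proposition}\label{prop:cycle}
Let $n\ge1$, and let $M>s$ be an integer. In \eqref{eq:cycle} take
$j\equiv M\pmod s$ and $\kappa=\bigl((M-s)_n/(M+s)_n\bigr)^{1/2}$. Then
\begin{equation}\label{eq:lower}
\nu_n(Y)\ge M-2s^2\,\frac{\theta(1+\theta)}{(1-\theta)^3},
\end{equation}
where $\theta\in(0,1)$ is defined by
\begin{equation}\label{eq:theta}
\theta^2=\frac{(M-s)_n(M+s)_n}{(M)_n^2}
=\prod_{i=0}^{n-1}\left(1-\frac{s^2}{(M+i)^2}\right).
\end{equation}
\end{proposition}
\begin{proof}
The gamma law of shape $m$ and rate one has $n$th moment $(m)_n$, and
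weighting it by $y^n$ raises its shape to $m+n$. Hence $Y^{(n)}$ is a
mixture of gamma laws of shapes $M+n+ls$, where $l$ runs over the
integers with $M+ls\ge1$. The weights are proportional to
\[
w_l=\kappa^l\,\frac{(M+ls)_n}{(M)_n}.
\]
This sequence is log-concave, with $w_0=1$ and $w_{-1}=w_1=\theta$.
Therefore $w_l\le\theta^{|l|}$.

Under the component with index $l$, the quadratic
$(y-M-n)^2-2y+M+n$ has mean $l^2s^2-ls\ge0$. Since $\sum_lw_l\ge1$, we
obtain
\[
\Var[Y^{(n)}]-2\,\E[Y^{(n)}]+M+n
\le\sum_{l\in\mathbb Z}\theta^{|l|}(l^2s^2-ls)
=2s^2\,\frac{\theta(1+\theta)}{(1-\theta)^3}.
\]
The elementary inequality
$\E[Y^{(n)}]^2/\Var[Y^{(n)}]\ge2\,\E[Y^{(n)}]-\Var[Y^{(n)}]$ now gives
\eqref{eq:lower}.
\end{proof}

\subsection{A nine-phase counterexample}
For $M=s+1$, formula \eqref{eq:theta} becomes
\[
\theta^{-2}=\binom{2s}{s}\prod_{i=1}^s\frac{n+i}{n+s+i}
\ge\binom{2s}{s}\left(1+\frac sk\right)^{-s}.
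\]
Let $s=9$ and $k\ge150$. Then
$\theta^{-2}\ge48620/1.06^9>48620/1.69>169^2$, and \eqref{eq:lower}
gives
\[
N_k(9)\ge10-162\cdot\frac{169\cdot170}{168^3}>9.01 .
\]

\subsection{Every ratio from the sixth on}
Take again $M=s+1$, and let $n\ge5$. Since $\theta$ decreases with $n$,
\[
\theta^2\le\frac{120\,(2s+1)_5}{(s+1)_5^2}\le\frac{3840}{s^5}.
\]
For $s\ge16000$ we get $2s^2\theta\le(15360/s)^{1/2}<0.98$ and
$\theta<10^{-8}$. Hence \eqref{eq:lower} yields $N_k(s)>s+0.01$. This
completes the proof of part (i) of Theorem~\ref{thm:main}.

\subsection{Asymptotic lower bounds}
Fix $n\ge5$ and set
\begin{equation}\label{eq:beta}
\beta=\frac{n-4}{n-2}=\frac{k-5}{k-3}.
\end{equation}
Take $M=s+j$ with $j=\lfloor s^\beta/8\rfloor$. As $s\to\infty$ we have
$\theta^2\sim(2j/s)^n$. Since $2-n(1-\beta)/2=\beta$, it follows that
$2s^2\theta\sim2^{1-n}s^\beta$. Thus
\[
N_k(s)-s\ge\Bigl(\frac18-2^{1-n}-o(1)\Bigr)s^\beta
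\ge\Bigl(\frac1{16}-o(1)\Bigr)s^\beta,
\]
which is the lower bound in \eqref{eq:excess}.

For part (iv), take $M=\lfloor s^2/\log s\rfloor$ with $s$ large.
Because $\sum_{i\ge0}(M+i)^{-2}>1/M$, formula \eqref{eq:theta} gives
$\theta^2\le e^{-s^2/M}\le1/s$ for all sufficiently large $n$. For these
$n$, \eqref{eq:lower} gives $N_k(s)\ge M-O(s^{3/2})$. This proves
part (iv).

\section{The exact optimum through the fifth ratio}\label{sec:five}
Both of our upper bounds use the following statement. It says that a
loop sum can beat the Erlang law, on a large scale $K$, only if it is
typically much smaller than $K$ and its $n$th moment comes from a single
long excursion. The proof is given in \ref{app:rare}.

\begin{theorem}\label{thm:rare}
Fix $n\ge2$. Consider a sequence of data $(Y,s,K,r,D)$, where $Y$ is a
loop sum of length at most $s$, $K\to\infty$, $0\le r=o(K)$ and
$D\ge s+n+2r$. Suppose that
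\begin{equation}\label{eq:negative}
\E\bigl[Y^2(Y+r)^{n-2}\bigl((Y+r-K)^2-2(Y+r)+D\bigr)\bigr]<0 .
\end{equation}
Put $p=\mu_n/K^n$ and $\tau=\E[U]/\mu_n\le1$. Then
\begin{equation}\label{eq:rare}
a=o(K),\qquad \tau\to1,\qquad
\Prob\bigl(Y\ge\tfrac9{10}K\bigr)\ge(1-o(1))p,\qquad
\sigma^2\ge(1-o(1))pK^2 .
\end{equation}
\end{theorem}

We shall repeatedly use the identity
\begin{equation}\label{eq:square}
(y-K)^2-2y+D=(y-K-1)^2-(2K+1)+D .
\end{equation}
For $D\ge0$ and large $K$, it shows that this quadratic is at least
$-(2K+1)$, and that it can be negative only for $y$ within
$\sqrt{2K+1}$ of $K+1$.

\begin{proof}[Proof of part \textup{(ii)} of Theorem~\ref{thm:main}]
For $k=1,2$ the equality $N_k(s)=s$ holds for every $s$ by
\cite{AS,WYZ,GGH}. We treat $n=2,3,4$ in this order, and show that for
all large $s$,
\begin{equation}\label{eq:recursion}
N_k(s)\le\max\bigl\{s,\ N_k(s-1)+\tfrac9{10}\bigr\}.
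\end{equation}
This suffices. Indeed, $N_k(s)-s$ is finite by \eqref{eq:apriori}, and
\eqref{eq:recursion} forces it to decrease by at least $1/10$ at each
step until it reaches zero, where it stays.

Suppose that \eqref{eq:recursion} fails along a sequence $s\to\infty$,
and write $N=N_k(s-1)$. By Lemmas~\ref{lem:test} and~\ref{lem:loop},
there are loop sums $Y$ of length at most $s$, with excursions in
$\PH_{s-1}$, such that $\nu_n(Y)>\max\{s,N+9/10\}$. Give them the
standard scaling. By \eqref{eq:scaled}, Theorem~\ref{thm:rare} applies
with $r=0$ and $D=s+n$. Also by \eqref{eq:scaled}, the quadratic
$R(y)=(y-K)^2-2y+N+n$ satisfies
\begin{equation}\label{eq:deficit}
\frac{\E[Y^nR(Y)]}{\mu_n}<-\frac9{10}.
\end{equation}

We first estimate the contribution of $U$ to the weight $Y^n$. Since
$X_i$ and $W_i$ are independent, \eqref{eq:test} for $X_i$, with $x=1$
and $z=K-\E[W_i]$, gives
\[
\E[X_i^nR(X_i+W_i)]\ge\E[X_i^n]\bigl(\Var[W_i]-2\,\E[W_i]\bigr).
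\]
By \eqref{eq:L}, $\E[W_i]=a+d_i$ and $\Var[W_i]\ge\sigma^2+d_i^2$. Let
$d\le a$ be the value of $d_i$ that minimizes $d_i^2-2d_i$.
Lemma~\ref{lem:palm}(a) yields
\begin{equation}\label{eq:typeone}
\frac{\E[UR(Y)]}{\mu_n}\ge\tau(\sigma^2-2a+d^2-2d)\ge\tau\sigma^2-4a .
\end{equation}
For the rest of the weight, note that $R_-(y)\le Cy$ for $y\ge0$, by
\eqref{eq:square}, and that
$(Y^n-U)Y\le Y^{n+1}-\sum_eX_e^{n+1}$. Hence \eqref{eq:mom1} gives
\[
\E[(Y^n-U)R(Y)]\ge\E[ZR_+(Y)]-Ca\mu_n .
\]
Together with \eqref{eq:deficit} and \eqref{eq:typeone}, this shows that
\begin{equation}\label{eq:crude}
\Delta:=\tau\sigma^2+\frac{\E[ZR_+(Y)]}{\mu_n}<Ca-\frac9{10}.
\end{equation}
In particular, $a\ge c$ and $\sigma^2\le Ca$.

We now bound $\Delta$ from below. Since $\mu_2/a=a+\sigma^2/a=o(K)$, we
can choose $\epsilon\to0$ with $\mu_2/(a\epsilon K)\to0$. By
Lemma~\ref{lem:moments},
\[
\E[Z\ind_{\{Y>\epsilon K\}}]\le\frac{Ca^{n-1}\mu_2}{\epsilon K}
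=o(a^n)=o(\E[Z]).
\]
As $R\ge(1-o(1))K^2$ on $[0,\epsilon K]$, we get
$\E[ZR_+(Y)]\ge(1-o(1))K^2\,\E[S^n]$. By \eqref{eq:rare},
$\mu_n\le(1+o(1))\sigma^2K^{n-2}$. Therefore
\begin{equation}\label{eq:amgm}
\Delta\ge(1-o(1))\Bigl(\sigma^2+\frac{K^{4-n}\,\E[S^n]}{\sigma^2}\Bigr)
\ge(2-o(1))\,K^{2-n/2}\,\E[S^n]^{1/2}.
\end{equation}
Recall that $\E[S^n]\ge a^n$ and $a\ge c$. For $n=2$ and $n=3$,
inequalities \eqref{eq:crude} and \eqref{eq:amgm} are incompatible as
$K\to\infty$. This proves the assertion for $k=3,4$.

Let $n=4$. The same two inequalities now show that $a$ is bounded, and
hence so are $\sigma^2$ and $\mu_2$. We refine the estimate by writing
$Y^4=U+U'+Z'$. The case $k=4$ gives $N_4(s-1)=s-1\le N$ for large $s$.
Thus \eqref{eq:test} implies $\E[X_i^3R(X_i+w)]\ge-2w\,\E[X_i^3]$ for
every $w\ge0$. Moreover, $\E[W_i^2]\le4\mu_2\le C$ and
$\E[W_i]\ge a\ge c$. By Lemma~\ref{lem:palm}(a),
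\[
\E[U'R(Y)]\ge-8\sum_i\kappa_i\,\E[X_i^3]\,\E[W_i^2]
\ge-C\,\E[U']\ge-C(1-\tau)\mu_4=-o(\mu_4).
\]
Since $R_-(y)\le Cy^2/K$, inequality \eqref{eq:mom2} gives
\[
\E[Z'R(Y)]\ge\E[ZR_+(Y)]-o(\mu_4).
\]
Add these two estimates to the first inequality in \eqref{eq:typeone}.
Using \eqref{eq:amgm} and
$\E[S^4]^{1/2}\ge\E[S^2]\ge a^2+d^2$, we find
\[
\frac{\E[Y^4R(Y)]}{\mu_4}\ge\Delta-2a+d^2-2d-o(1)
\ge(2a^2-2a)+(3d^2-2d)-o(1)\ge-\frac56-o(1).
\]
Because $5/6<9/10$, this contradicts \eqref{eq:deficit}.
\end{proof}

\section{The size of the excess from the sixth ratio on}\label{sec:six}
It remains to prove the upper bound in \eqref{eq:excess}. The preceding
induction cannot be used as it stands, since for $n\ge5$ it would allow
a gain of order $s^\beta$ at each of its $s$ steps. We strengthen the
induction hypothesis by a parameter $r$, which records the time spent
outside the excursion under consideration. Fix $n\ge5$, let $\beta$ be
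as in \eqref{eq:beta}, and for $\Lambda,K>0$ define
\[
R(y)=(y-K)^2-2y+s+n,\qquad r_0=\Lambda K^\beta,\qquad
\Phi(r)=\Lambda\bigl(|r-r_0|+r_0\bigr).
\]
For $r,w\ge0$ we have
\begin{equation}\label{eq:Phi}
\Phi(r)\ge\Lambda r,\qquad
\Phi(r)-\Phi(r+w)\ge\Lambda w\bigl(1-2\cdot\ind_{\{r+w>r_0\}}\bigr).
\end{equation}

\begin{proposition}\label{prop:shift}
There are constants $\Lambda$ and $K_0$, depending only on $n$, such
that
\begin{equation}\label{eq:shift}
\E\bigl[X^2(X+r)^{n-2}R(X+r)\bigr]+\Phi(r)\,\E[X^n]\ge0
\end{equation}
for all $K\ge K_0$, $s\ge1$, $X\in\PH_s$ and $0\le r\le K/4$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of counterexamples with
$\Lambda\to\infty$ and $\Lambda=o(K)$. For each of them, keep $R$ and
$\Phi$ fixed and take the least $s'\le s$ such that \eqref{eq:shift}
fails for some $X\in\PH_{s'}$ and some $r\in[0,K/4]$. Then $s'\ge1$. The
inequality is linear in the law of $X$. By Lemma~\ref{lem:loop}, it
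therefore fails, at some $r$, for a loop sum $Y$ of length at most $s$
whose excursions satisfy \eqref{eq:shift} for every shift in $[0,K/4]$.
The constants $c,C$ below do not depend on $\Lambda$.

We begin by checking the hypotheses of Theorem~\ref{thm:rare}. Let
$\mu=\E[Y^2(Y+r)^{n-2}]$. The failure of \eqref{eq:shift} is
inequality \eqref{eq:negative} with $D=s+n+\Phi(r)\mu_n/\mu$. By
\eqref{eq:square}, $D<2K+1$, and $(Y+r-K-1)^2$ has mean at most $2K+1$
under the law weighted by $Y^2(Y+r)^{n-2}$. Since $r\le K/4$, the event
$Y\ge K/2$ eventually carries at least half of this law. Hence
$\mu_n\ge c\mu$, and \eqref{eq:Phi} gives
$s+n+c\Lambda r\le D<2K+1$. Thus $r=o(K)$ and eventually
$D\ge s+n+2r$, so \eqref{eq:rare} holds.

Split the weight as
\begin{equation}\label{eq:split}
Y^2(Y+r)^{n-2}=\sum_eX_e^2\,(Y+r)^{n-2}+\Xi\,(Y+r)^{n-2}.
\end{equation}
To the first part we apply Lemma~\ref{lem:palm}(a) and condition on
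$W_i=w$. If $r+w\le K/4$, we use \eqref{eq:shift} for $X_i$ with the
shift $r+w$. If $r+w>K/4$, then $w>K/8$, and we use instead the bound
\[
x^2(x+w+r)^{n-2}R_-(x+w+r)\le CK^nx\qquad(x\ge0),
\]
which follows from \eqref{eq:square}. We have
$\sum_i\kappa_i\E[X_i]\le a$, and $\Prob(W_i>K/8)\le Cp$ because
$\E[W_i^n]\le2^n\mu_n$. Consequently,
\[
\E\Bigl[\sum_eX_e^2(Y+r)^{n-2}R(Y+r)\Bigr]
\ge-\sum_i\kappa_i\,\E[X_i^n]\,\E[\Phi(r+W_i)]-Ca\mu_n .
\]
For the second part of \eqref{eq:split}, set
\[
g(y)=(y+r)^{n-2}R_+(y+r),\qquad \Sigma=\E[\Xi\,g(Y)].
\]
Since $(y+r)^{n-2}R_-(y+r)\le Cy^{n-1}$ and
$\Xi\,Y^{n-1}\le Y^{n+1}-\sum_eX_e^{n+1}$, this part contributes at
least $\Sigma-Ca\mu_n$, by \eqref{eq:mom1}. As
$\sum_i\kappa_i\E[X_i^n]=\tau\mu_n\le\mu_n$, the failure of
\eqref{eq:shift} implies
\begin{equation}\label{eq:balance}
0>\sum_i\kappa_i\,\E[X_i^n]\,\E[\Phi(r)-\Phi(r+W_i)]-Ca\mu_n+\Sigma .
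\end{equation}

Put $a'=\E[Y\ind_{\{r+2Y>r_0\}}]\le a$. The variable $W_i$ is
stochastically dominated by twice the larger of two independent copies
of $Y$. Hence $\E[W_i\ind_{\{r+W_i>r_0\}}]\le4a'$. By \eqref{eq:Phi} and
\eqref{eq:balance},
\[
0>\tau\Lambda(a-8a')\mu_n-Ca\mu_n+\Sigma .
\]
Since $\Lambda\to\infty$, $\tau\to1$ and $\Sigma\ge0$, we eventually
have
\begin{equation}\label{eq:Sigmaupper}
a'\ge a/9,\qquad \Sigma\le8\Lambda a\mu_n .
\end{equation}

We now derive two lower bounds for $\Sigma$ from
Lemma~\ref{lem:palm}(c). The first comes from trajectories with two long
excursions. Since $Y+T$ has the law of $Y^{(1)}$, Markov's inequality
and \eqref{eq:rare} give
\[
a\,\Prob\bigl(T\ge\tfrac45K\bigr)
\ge\E\bigl[Y\ind_{\{Y\ge9K/10\}}\bigr]-a\,\Prob\bigl(Y\ge\tfrac1{10}K\bigr)
\ge\tfrac12pK-10^nap\ge cpK .
\]
As $g(y)\ge cK^n$ for $y\ge8K/5$, it follows that
\begin{equation}\label{eq:twoloops}
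\Sigma\ge cp^2K^{n+2}.
\end{equation}

The second bound comes from trajectories with no long excursion.
Comparing \eqref{eq:Sigmaupper} with \eqref{eq:twoloops}, we get
$pK\le C\Lambda a/K=o(a)$. Therefore
\[
a\,\Prob(Y+T>K/4)=\E\bigl[Y\ind_{\{Y>K/4\}}\bigr]\le CpK=o(a),
\]
and in particular $\Prob(T'>K/4)\to0$. On the other hand,
$\Prob\bigl(r+2(Y+T)>r_0\bigr)=a'/a\ge1/9$. Hence, with probability at
least $1/10$, the value $y=Y+T+T'$ satisfies both $y\le K/2$ and
$y+r\ge r_0/2$. For such $y$ we have $g(y)\ge cr_0^{n-2}K^2$, and so
\begin{equation}\label{eq:noloop}
\Sigma\ge ca^2r_0^{n-2}K^2 .
\end{equation}

Multiply \eqref{eq:twoloops} by \eqref{eq:noloop}. Since $\mu_n=pK^n$
and $r_0^{n-2}=\Lambda^{n-2}K^{n-4}$, the result is
\[
\Sigma^2\ge c\,\Lambda^{n-2}a^2\mu_n^2 .
\]
For $n\ge5$ this contradicts \eqref{eq:Sigmaupper} as
$\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)} of Theorem~\ref{thm:main}]
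The lower bound was obtained in Section~\ref{sec:counter}. Let
$s\ge K_0$, and let $Y\in\PH_s$ satisfy $\nu_n(Y)\ge s$. Give $Y$ the
standard scaling, so that $K=\nu_n(Y)+n\ge K_0$. By \eqref{eq:scaled}
and Proposition~\ref{prop:shift} with $r=0$,
\[
s+n-K+2\Lambda^2K^\beta\ge0 .
\]
Since $K\le ks$ by \eqref{eq:apriori}, we conclude that
$\nu_n(Y)\le s+2\Lambda^2(ks)^\beta$.
\end{proof}

\section{Conclusions}
The conjecture \eqref{eq:conj} of \cite{WYZ} is false. The cyclic family
\eqref{eq:cycle} violates it for every $k\ge6$, and for fixed $k$ this
family attains the largest possible order of violation, namely
$s^{(k-5)/(k-3)}$ additional phases. For $k=3,4,5$ the Erlang law
remains optimal once $s$ is large, as it is for $k=1,2$ and every $s$ by
\cite{AS,WYZ,GGH}. The SSP bounds of \cite{WYZ,GGH} use only the cases
$k=1,2$ and are not affected by the counterexamples.

We have not determined whether one can take $s_0=1$ in
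Theorem~\ref{thm:main}(ii). The best constants in \eqref{eq:excess}, the
least number of phases that admits a counterexample, and the growth of
$\sup_kN_k(s)$ are also open.

\appendix
\section{Proof of Theorem~\ref{thm:rare}}\label{app:rare}
The proof has three steps. We first show that the weighted law
concentrates at $K$, which leaves only $0$ and $1$ as possible limits of
$a/K$. We then exclude the limit $1$ by removing the excursions
continuously. This comparison is related to O'Cinneide's
theorem~\cite{OC} that the Erlang law is minimal in the convex order,
but our test polynomial is not convex on the whole half-line. The
remaining estimates follow in the last step.

\subsection{Concentration of the weighted law}
Let $\omega(y)=y^2(y+r)^{n-2}$, and let $\widetilde\E$ and
$\widetilde\Prob$ refer to the law of $Y$ weighted by $\omega$. By
\eqref{eq:negative} and \eqref{eq:square},
\[
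\widetilde\E\bigl[(Y+r-K-1)^2\bigr]<2K+1-D .
\]
Thus $D<2K+1$ and $\widetilde\E[(Y/K-1)^2]\to0$. Choose $\epsilon\to0$
so slowly that the event $\Omega=\{|Y/K-1|\le\epsilon\}$ satisfies
$\widetilde\Prob(\Omega)\to1$. On $\Omega$ we have
$\omega(Y)\sim Y^n\sim K^n$ uniformly, and $Y^n\le\omega(Y)$ everywhere.
Hence
\begin{equation}\label{eq:window}
\E[\omega(Y)]\sim\mu_n,\qquad \Prob(\Omega)\sim p,\qquad
\E[Y^n\ind_{\Omega^c}]=o(\mu_n).
\end{equation}

The polynomial $\omega$ has nonnegative coefficients. By
Lemma~\ref{lem:palm}(b), the weighted law is therefore that of $Y$ plus
an independent nonnegative variable. Comparing means and variances gives
\[
a\le(1+o(1))K,\qquad \sigma^2=o(K^2).
\]
Suppose that $a/K\to\vartheta\in(0,1)$ along a subsequence. Then
$\Prob(\Omega)\to0$ by Chebyshev's inequality, whereas
$p\ge(a/K)^n\to\vartheta^n$. This contradicts \eqref{eq:window}.

\subsection{Exclusion of the case $a\sim K$}
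Suppose that $a/K\to1$ along a subsequence, and let
\[
Q(y)=\omega(y)\bigl((y+r-K)^2-2(y+r)+D\bigr).
\]
The polynomial $K^{-n-2}Q(Ku)$ converges coefficientwise to
$u^n(u-1)^2$, which has the same degree and whose second derivative is
at least $2$ on $[1,\infty)$. Thus there is a fixed $\eta>0$ such that,
eventually,
\begin{equation}\label{eq:convex}
Q''\ge K^n\ \text{ on }[(1-\eta)K,\infty),\qquad
Q''\ge-CK^n\ \text{ on }[0,\infty).
\end{equation}

For $0\le t\le1$, let $Y_t=\sum_iL_{i,t}$ be the loop sum obtained by
replacing $\kappa_i$ with $t\kappa_i$, and $\alpha_i$ with
$\alpha_i+(1-t)\kappa_i\E[X_i]$. Then $Y_0=S$ and $Y_1=Y$ in law. By
\eqref{eq:L}, $Y_t$ has mean $a$ and variance at most $\sigma^2$. Hence
$\Prob(Y_t<(1-\eta)K)\to0$ uniformly in $t$. By \eqref{eq:convex} we
eventually have
\begin{equation}\label{eq:meanconvex}
\E[Q''(Y_t+w)]\ge0\qquad\text{for all }w\ge0,\ 0\le t\le1 .
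\end{equation}
The function $\psi_i$ of $L_{i,t}$ is
$d_i\lambda+t\kappa_i\E[e^{\lambda X_i}-1-\lambda X_i]$. Differentiating
the product of the generating functions \eqref{eq:L}, we find
\[
\frac{d}{dt}\E[e^{\lambda Y_t}]
=\sum_i\kappa_i\,\E[e^{\lambda Y_t}]\,\E[e^{\lambda L_{i,t}}]\,
\E[e^{\lambda X_i}-1-\lambda X_i].
\]
Apply the operator $Q(d/d\lambda)$ at $\lambda=0$ and use Taylor's
formula. With an independent copy $L'_{i,t}$ of $L_{i,t}$, this gives
\[
\frac{d}{dt}\E[Q(Y_t)]
=\sum_i\kappa_i\,\E\int_0^{X_i}(X_i-u)\,Q''(Y_t+L'_{i,t}+u)\,du ,
\]
which is nonnegative by \eqref{eq:meanconvex}. Therefore
$\E[Q(Y)]\ge\E[Q(S)]$.

The variable $S$ is a sum of at most $s$ independent exponential
variables, and $\omega$ is a nonnegative combination of powers $y^m$
with $m\le n$. Since $D-2r\ge s+m$ for each such $m$,
Lemma~\ref{lem:test} with $x=1$ and $z=K-r$ gives $\E[Q(S)]\ge0$. This
contradicts \eqref{eq:negative}. We have proved that $a=o(K)$.

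\subsection{The remaining estimates}
The third relation in \eqref{eq:rare} follows from \eqref{eq:window}. So
does the fourth, because $a=o(K)$ gives
\[
\sigma^2\ge\E[(Y-a)^2\ind_\Omega]\sim pK^2 .
\]
Finally, by \eqref{eq:window} and \eqref{eq:mom1},
\[
(1-\tau)\mu_n=\E[Y^n-U]
\le\E[Y^n\ind_{\Omega^c}]+\frac2K\,\E[(Y^n-U)Y]
\le o(\mu_n)+\frac{Ca}{K}\,\mu_n=o(\mu_n).
\]
Hence $\tau\to1$, and the proof of Theorem~\ref{thm:rare} is complete.

\begin{thebibliography}{99}
\bibitem{AH1} R.~Ait-Haddou, Computation of optimal linear strong
stability preserving methods via adaptive spectral transformations of
Poisson--Charlier measures, J. Sci. Comput. 88 (2021).
\bibitem{AH2} R.~Ait-Haddou, Maximal absolute monotonicity of balanced
rational functions with a single repeated pole, arXiv:2611.06941 (2026).
\bibitem{AS} D.~Aldous, L.~Shepp, The least variable phase type
distribution is Erlang, Comm. Statist. Stochastic Models 3 (1987),
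467--473.
\bibitem{GGH} S.~Gottlieb, Z.~Grant, L.~Horesh, L.~L\'oczi, A.~Shinnar,
B.~Trager, A stability order barrier and SSP bound for Runge--Kutta
methods with non-negative coefficients: AI-assisted proofs,
arXiv:2611.07981 (2026).
\bibitem{LP} G.~Last, M.~Penrose, Lectures on the Poisson Process,
Cambridge University Press, 2018.
\bibitem{LL} G.~F.~Lawler, V.~Limic, Random Walk: A Modern Introduction,
Cambridge University Press, 2010.
\bibitem{MC} S.~Mocanu, C.~Commault, Sparse representations of
phase-type distributions, Comm. Statist. Stochastic Models 15 (1999),
759--778.
\bibitem{OC} C.~A.~O'Cinneide, Phase-type distributions and
majorization, Ann. Appl. Probab. 1 (1991), 219--227.
\bibitem{OH} T.~Osogami, M.~Harchol-Balter, Closed form solutions for
mapping general distributions to quasi-minimal PH distributions,
Performance Evaluation 63 (2006), 524--552.
\bibitem{SH} F.~W.~Steutel, K.~van Harn, Infinite Divisibility of
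Probability Distributions on the Real Line, Marcel Dekker, 2004.
\bibitem{WYZ} Z.~Weng, H.~Yu, Q.~Zhu, Phase-type representations for
strong stability preserving Runge--Kutta methods, arXiv:2610.37425
(2026).
\end{thebibliography}
\end{document}
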